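# Convergence of the $L_p$-Minkowski flow without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryan, Ivaki and Scheuer proved that, for even data and $p>-n-1$, the normalized flow $\partial_th=\varphi h^{2-p}\det(\nabla^2h+hI)$ converges along a subsequence to a solution of the $L_p$-Minkowski problem. We show that the whole flow converges smoothly. We then drop evenness and determine exactly for which $p>-n-1$ smooth convergence persists. For all $p\ge1$ and arbitrary data we prove convergence to an explicitly characterized, possibly singular, limit. For $p<-n-1$ we show that every initial body has an affine image from which the flow converges smoothly.

## 1. Introduction

Let $n\ge2$, $N=n+1$, $p\in\mathbb R$, and let $\varphi$ be a smooth positive function on $\mathbb S^n$. An *initial body* is a smooth convex body $K_0\subset\mathbb R^N$ with positive curvature and with the origin in its interior. We study the maximal solution $K_t$, $0\le t<T$, of the flow of [BIS]. Its support function satisfies
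$$\partial_th=\varphi\,h^{2-p}S(h),\qquad S(h)=\det(\nabla^2h+hI).\tag{1}$$

Put $f=1/\varphi$ and $d\mu=f\,d\sigma$, where $\sigma$ is spherical measure. After rescaling time, $\mu$ is a probability measure. Let $\|h\|_p=(\int h^pd\mu)^{1/p}$, with $\|h\|_0=\exp\int\log h\,d\mu$. We normalize by
$$\lambda(t)=\|h(t)\|_p,\qquad \tilde K_t=K_t/\lambda(t),\qquad g=h/\lambda .$$
Whenever $\tilde K_t$ has a limit point, its volume has a finite positive limit. So our convergence results also hold for the volume normalization of [BIS].

A *regular solution* is an initial body with $h^{1-p}S(h)=cf$ for some $c>0$. The flow *converges smoothly* if $g$ converges in $C^\infty$ to the support function of a regular solution as $t\to T$, without passing to a subsequence. For $p<1$, an initial body is *centered* if $\int u\,h^{p-1}d\mu=0$.

### Previous results

- For $p>-N$ and even data, [BIS, Theorem 1] gives subsequential $C^1$ convergence. The convergence is $C^\infty$ if $p\le N$, and holds for the whole flow if $p\ge1$.
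- Without evenness, [BIS] gives subsequential convergence for $-N<p\le-n$ and centered $K_0$. That paper also treats $\varphi\equiv1$.
- Ivaki [I2] proved smooth convergence for arbitrary data when $p\ge N$.
- Ding and Li [DL, Theorem 1.5] allow more general speeds. For (1) with $p<N$ they still assume evenness and pass to a subsequence. So does the capillary version [HHI].
- For a different, contracting flow and $-N<p<1$, Böröczky and Guan [BG] obtain weak solutions along a sequence of times, without symmetry.
- For $p<-N$, Guang, Li and Wang [GLW] obtain regular solutions from another flow, started at a specially chosen ellipsoid.

Weak solutions of the elliptic problem exist for $p>-N$, $p\ne1$. They are unique for $p>1$, up to dilation if $p=N$, and they may have the origin on their boundary [CW, HLYZ, BBC].

To my knowledge, the asymptotics of (1) for general $\varphi$ were unknown throughout $-n<p<N$. For $p<1$, uniqueness of the limit was unknown in general even for even data.

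### New results

**Theorem 1.** For every $p\in\mathbb R$ and all data, either the flow converges smoothly or $\max h/\min h\to\infty$ as $t\to T$.

For $p\ge1$, let $\mathcal C$ be the class of compact convex sets $K\ni0$ with $\|h_K\|_p=1$. We write $V$ for volume and $S_K$ for the surface area measure.

**Theorem 2.** Let $\varphi$ and $K_0$ be arbitrary.

**(a)** Let $p>1$. Then $\tilde K_t$ converges to the unique body $L$ of maximal volume in $\mathcal C$. It solves $dS_L=NV(L)h_L^{p-1}d\mu$, and
$$\|g(t)-h_L\|_\infty\le C\Big(\frac{\lambda(0)}{\lambda(t)}\Big)^{\frac{p-1}{n+\max(p,2)}},$$
where $C$ depends only on $n,p,\varphi$, and not on $K_0$.

**(b)** Let $p=1$ and $b=\int u\,d\mu$. Then $\tilde K_t$ converges in the Hausdorff metric to a body $L\in\mathcal C$ satisfying
$$dS_L=NV(L)\,\mathbf 1_{\{h_L>0\}}\,d\mu.\tag{2}$$
If $b\ne0$, then $L$ is the only such body. If $b=0$, then $L$ solves the classical Minkowski problem. Among its translates containing the origin, it is the unique minimizer of $\int h_L\log(h_L/h_{K_0})\,d\mu$.

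**(c)** Let $-N<p\le1-n$. The flow converges smoothly if and only if $K_0$ is centered. Every initial body has exactly one centered translate.

**(d)** Let $1-n<p<1$. Centered bodies exist, and centering is necessary for smooth convergence. If $K_0$ is centered, then $\tilde K_t$ is bounded, and every limit point $L$ satisfies $h_L^{1-p}dS_L=NV(L)\,d\mu$ and $h_L>0$ almost everywhere. Either the flow converges smoothly or $\min g\to0$.

In all cases, convergence to a limit point $L$ holds in $C^\infty_{\rm loc}(\{h_L>0\})$.

**Theorem 3.** Let $\varphi$ and $K_0$ be invariant under a group $G\subset O(N)$, possibly trivial.

**(a)** If $p>-N$ and $G$ fixes no nonzero vector, the flow converges smoothly. In particular, this holds for all even data.

**(b)** If $p<-N$, the flow converges smoothly from some $G$-invariant affine image of $K_0$. For even data it can be taken to be a linear image.

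Thus (1) solves the smooth even $L_p$-Minkowski problem (in normalized form if $p=N$) for every $p\ne-N$. At $p=-N$ there are even $\varphi$ with no regular solution, by the obstruction in [CW].

**Theorem 4.** For every $p\in(1-n,N)$ there are $\varphi$ and $K_0$, with $K_0$ centered if $p<1$, such that $\min g\to0$.

Together with [I2], this gives the exact range. Among $p>-n-1$, the flow converges smoothly for all data (centered when $p<1$) **if and only if $p\le1-n$ or $p\ge n+1$**.

I do not prove uniqueness of the limit point in the second alternative of Theorem 2(d).

## 2. Preliminaries

We use standard convex geometry from [Sch], including John's theorem, weak continuity of $S_K$, and $\int u\,dS_K=0$. Minkowski's inequality states that
$$V_1(K,L):=\frac1N\int h_L\,dS_K\ge V(K)^{n/N}V(L)^{1/N},$$
with equality for convex bodies only if they are homothetic. We also use three analytic results.

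**(T1)** [BIS, Lemmas 6–8 and Proposition 9]. The solution of (1) is smooth with positive curvature on $[0,T)$, and $\max h\to\infty$ as $t\to T$. These estimates involve no symmetry and no restriction on $p$. By strict parabolicity, solutions are unique and depend continuously on the initial data on compact time intervals.

**(T2)** [C]. Let $v$ be a convex Alexandrov solution of $0<c\le\det D^2v\le C$ in an open ball. If the contact set of $v$ with a supporting affine function has more than one point, then it has no extreme point in the ball. If $v$ is strictly convex and $\det D^2v$ is Hölder continuous, then $v\in C^{2,\alpha}_{\rm loc}$.

**(T3)** [W, Corollary 1.2], the parabolic version of Savin's small perturbation theorem. Let $F(D^2v,v,y)$ be continuous and nondecreasing in its matrix argument. Let $v$ be a smooth solution of $v_t=F$ on a closed parabolic cylinder, with $F$ smooth and uniformly elliptic near the 2-jets of $v$. Then viscosity solutions sufficiently close to $v$ in $L^\infty$ satisfy a uniform parabolic $C^{2,\alpha}$ bound on the half cylinder.

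We extend support functions 1-homogeneously. In the *chart at* $e\in\mathbb S^n$ we put $v(y)=h(e+y)$ for $y\in e^\perp$. Then $\det D^2v=(1+|y|^2)^{-(n+2)/2}S(h)$, also in the Alexandrov sense. Equation (1) becomes
$$v_t=a(y)\,v^{2-p}\det D^2v,\qquad a>0\text{ smooth}.$$

**Normalized time.** Put $\eta=NV(\tilde K_t)$ and $s=\log(\lambda(t)/\lambda(0))$. Since $\lambda^{p-1}\lambda'=\int hS(h)\,d\sigma=\lambda^N\eta$, we have
$$\frac{ds}{dt}=\lambda^{N-p}\eta,\tag{3}$$
$$f g^{p-2}\,\partial_sg=\eta^{-1}S(g)-fg^{p-1}.\tag{4}$$
From now on, normalized quantities are regarded as functions of $s$.

The scale-invariant functional $E(h)=\frac1N\log V(h)-\log\|h\|_p$ has $L^2(\sigma)$-gradient
$$\mathcal M(h)=\frac{S(h)}{NV(h)}-\frac{fh^{p-1}}{\int h^pd\mu}.$$
The right side of (4) is $\mathcal M(g)$. Hence
$$\frac{dE}{ds}=\int g^{p-2}(\partial_sg)^2d\mu\ge0,\tag{5}$$
and $\eta=Ne^{NE}$ is nondecreasing. Also
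$$\frac d{dt}\int u\,h^{p-1}d\mu=(p-1)\int u\,S(h)\,d\sigma=0,\tag{6}$$
so centered bodies stay centered. This monotonicity, the centering condition and the normalization come from [I1, I2].

## 3. Limit points

**Lemma 5.** Let $p\in\mathbb R$ and $t_k\to T$. Suppose that $\tilde K_{t_k}$ converges to a compact convex set $L$, and let $U=\{h_L>0\}$. Then $s\to\infty$ as $t\to T$, and $\eta$ increases to $\eta_*=NV(L)>0$. Moreover:

1. $dS_L=\eta_*h_L^{p-1}d\mu$ on $U$, and on all of $\mathbb S^n$ if $p>1$.
2. On $U$, the function $h_L$ is smooth and $\nabla^2h_L+h_LI>0$.
3. The sequence converges in $C^\infty_{\rm loc}(U)$.

*Proof.* The bodies $\tilde K_{t_k}$ are bounded, so (T1) gives $s_k:=s(t_k)\to\infty$. Monotonicity gives the claim about $\eta$. In particular, $E$ has a finite limit.

*Step 1: convergence on time intervals.* Let $\Phi$ be a primitive of $r^{p/2-1}$, and let $\tau_k\in[-1,1]$. By (5) and Cauchy–Schwarz,
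$$\int\big|\Phi(g(s_k+\tau_k))-\Phi(g(s_k))\big|^2d\mu\le E(s_k+1)-E(s_k-1)\to0 .$$
The map $\Phi:[0,\infty]\to[-\infty,\infty]$ is continuous and strictly increasing. So every subsequence has a further subsequence along which $g(s_k+\tau_k)\to h_L$ almost everywhere. Convex functions with finite limits on a dense set converge locally uniformly. Therefore
$$\sup_{|\tau|\le1}\|g(s_k+\tau)-h_L\|_\infty\to0.\tag{7}$$

*Step 2: the equation.* Let $\Phi_1$ be a primitive of $r^{p-2}$. The left side of (4) is $f\,\partial_s\Phi_1(g)$. Multiply (4) by $\psi\in C_c(U)$ and integrate over $\mathbb S^n\times[s_k,s_k+1]$. By (7), the left side tends to $0$ and the right side tends to
$$\eta_*^{-1}\int\psi\,dS_L-\int\psi\,h_L^{p-1}d\mu .$$
If $p>1$, then $\Phi_1$ and $r^{p-1}$ are continuous at $0$, so every $\psi\in C(\mathbb S^n)$ is allowed. This proves assertion 1.

*Step 3: regularity of the limit* (compare [CW, BBC]). Let $u_0\in U$, and choose $x\in L$ with $x\cdot u_0=h_L(u_0)$. The normal cone $\mathcal N=\{z:h_L(z)=x\cdot z\}$ is pointed, since $L$ has interior. It is therefore the convex hull of its extreme rays.

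Suppose that $\mathcal N$ is not a ray. If an extreme ray met $U$, then (T2) would fail in a small ball of the chart at that point. So all extreme rays lie in the convex cone $\{h_L=0\}$. This contradicts $u_0\in\mathcal N$.

Thus $h_L$ is strictly convex in charts on $U$. There its Monge–Ampère density is positive and locally Lipschitz. Now (T2) and Schauder theory give assertion 2.

*Step 4: smooth convergence.* Put $\lambda_k=\lambda(t_k)$. The functions
$$h^k(u,t)=\lambda_k^{-1}h(u,t_k+\lambda_k^{p-N}t)$$
solve (1). By (3),
$$h^k(\cdot,t)=e^{\tau_k(t)}g(s_k+\tau_k(t)),\qquad \tau_k'=e^{(N-p)\tau_k}\eta(s_k+\tau_k),\qquad\tau_k(0)=0 .$$
On a fixed small interval $|t|\le t_0$, we have $|\tau_k|\le1$, and $\tau_k$ converges uniformly to the solution of $\tau'=\eta_*e^{(N-p)\tau}$, $\tau(0)=0$. By (7), $h^k\to e^{\tau(t)}h_L$ uniformly. By assertions 1 and 2, this limit is a smooth solution of (1) on $U\times[-t_0,t_0]$.

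In a small chart in $U$, apply (T3) with
$$F=a(y)\,\zeta(v)\prod_i\max(\kappa_i,0).$$
Here $\kappa_i$ are the eigenvalues of $D^2v$, and $\zeta$ is smooth, positive, and equal to $v^{2-p}$ near the relevant range of values. We obtain uniform local $C^{2,\alpha}$ bounds for $h^k$, and hence local $C^2$ convergence. The equations are then locally uniformly parabolic, and Schauder estimates give assertion 3. ∎

## 4. Proof of Theorem 1

We follow Simon's method [Si]. Since $E$ involves second derivatives and $f$ is only smooth, we include the proof of the gradient inequality.

**Lemma 6.** Let $h_*$ be the support function of a regular solution, and let $0<\alpha<1$. There are $\theta\in[\frac12,1)$ and $C$ such that
$$|E(h)-E(h_*)|^\theta\le C\|\mathcal M(h)\|_{C^\alpha}$$
for all $h$ near $h_*$ in $C^{2,\alpha}$.

*Proof.* The maps $S$ and $V$ are polynomial. Powers and the logarithm are analytic on the positive functions in the Banach algebra $C^\alpha$. Hence $E$ and $\mathcal M:C^{2,\alpha}\to C^\alpha$ are analytic near $h_*$. Also $\mathcal M(h_*)=0$.

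The operator $\mathcal L=\mathcal M'(h_*)$ is $L^2(\sigma)$-symmetric. It is a second-order elliptic operator plus a finite-rank operator, so it is Fredholm of index zero. Let $\Pi$ be the $L^2$-projection onto $\ker\mathcal L$. By symmetry, $\mathcal L+\Pi$ is injective, hence invertible. So $v\mapsto\mathcal M(h_*+v)+\Pi v$ has an analytic local inverse $\Psi$. Define the analytic function
$$\Gamma(\xi)=E(h_*+\Psi(\xi))$$
near $0$ in the finite-dimensional space $\ker\mathcal L$.

For small $v$, put $m=\|\mathcal M(h_*+v)\|_{C^\alpha}$ and $w=\Psi(\Pi v)$. Since $\Psi$ is locally Lipschitz, $\|v-w\|_{C^{2,\alpha}}\le Cm$. Thus $\|\mathcal M\|_{C^\alpha}\le Cm$ on the segment from $h_*+v$ to $h_*+w$. It follows that
$$|E(h_*+v)-\Gamma(\Pi v)|\le Cm^2,\qquad|\nabla\Gamma(\Pi v)|\le Cm .$$
The classical Łojasiewicz inequality $|\Gamma(\xi)-\Gamma(0)|^\theta\le C|\nabla\Gamma(\xi)|$ finishes the proof. ∎

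Suppose now that $\max h/\min h$ is bounded along some sequence $t_k\to T$. Since $\min g\le1\le\max g$, a subsequence of $g(s_k)$ converges uniformly to a positive support function $h_*$. By Lemma 5, $h_*$ defines a regular solution. The quantity $\epsilon(s)=E(h_*)-E(g(s))$ decreases to $0$. If it vanishes at some time, then $g$ is stationary afterwards by (5), and we are done. So assume $\epsilon>0$.

By Lemma 5, the set
$$\{g(s):\|g(s)-h_*\|_\infty\le\tfrac12\min h_*\}$$
is precompact in $C^\infty$. On this set, interpolation shows that $C^0$-closeness to $h_*$ implies $C^{2,\alpha}$-closeness. It also gives $\|\mathcal M(g)\|_{C^\alpha}\le C\|\mathcal M(g)\|_{L^2}^\beta$ for any fixed $\beta\in(\theta,1)$.

Put $\gamma=\theta/\beta<1$. By Lemma 6, (4) and (5), there is $\delta>0$ such that $\|g(s)-h_*\|_\infty\le\delta$ implies
$$\epsilon^\gamma\le C\|\partial_sg\|_{L^2},\qquad-\epsilon'\ge c\|\partial_sg\|_{L^2}^2 .$$
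Together these give $\|\partial_sg\|_{L^2}\le-C(\epsilon^{1-\gamma})'$. As long as $g$ stays in this $\delta$-neighborhood after time $s_k$, we get
$$\|g(s)-h_*\|_{L^2}\le\|g(s_k)-h_*\|_{L^2}+C\epsilon(s_k)^{1-\gamma}.\tag{8}$$

The right side tends to $0$ as $k\to\infty$. The functions involved are uniformly Lipschitz, so smallness in $L^2$ implies smallness in $C^0$. For large $k$, therefore, $g$ never leaves the neighborhood after $s_k$. Then (8) gives $g\to h_*$ in $L^2$, and precompactness gives convergence in $C^\infty$. ∎

## 5. Proof of Theorem 2 for $p\ge1$

A nonnegative support function with its maximum at $u_1$ satisfies
$$h(u)\ge(\max h)\,(u\cdot u_1)_+ .\tag{9}$$
So $\mathcal C$ is compact, and all its members lie in a ball $B_R$ with $R=R(n,p,\varphi)$. In particular, $s\to\infty$. Let $V_{\max}$ be the maximal volume in $\mathcal C$.

Equation (4) has the form of a continuous-time mirror descent in the sense of Nemirovski and Yudin [NY]. As in that theory, we use a Bregman divergence as a Lyapunov function.

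### The case $p>1$

Let $L$ be any volume maximizer in $\mathcal C$, and put
$$D(s)=1-\int h_Lg^{p-1}d\mu=\frac1p\int\big[h_L^p-g^p-pg^{p-1}(h_L-g)\big]d\mu .$$
Minkowski's inequality gives $V_1(\tilde K,L)\ge V(\tilde K)$. By (4),
$$D'=-(p-1)\Big[\frac{V_1(\tilde K,L)}{V(\tilde K)}-1+D\Big]\le-(p-1)D .$$
Since $D(0)\le1$, we get $D(s)\le e^{-(p-1)s}$.

Let $q=\max(p,2)$. For values in $[0,R]$, the bracketed integrand defining $D$ is at least $c|g-h_L|^q$. Since $g-h_L$ is $2R$-Lipschitz,
$$\|g-h_L\|_\infty^{n+q}\le C\int|g-h_L|^qd\mu\le Ce^{-(p-1)s}.$$
This is the stated rate. It holds for every maximizer, so the maximizer is unique. Lemma 5 gives the equation. This proves (a).

### The case $p=1$

*Limit points are maximizers.* For a maximizer $L$, put
$$D_L(s)=\int h_L\log(h_L/g)\,d\mu .$$
By Jensen's inequality, $D_L\ge0$. By (4) and Minkowski's inequality,
$$D_L'=1-\frac{V_1(\tilde K,L)}{V(\tilde K)}\le1-\Big(\frac{V_{\max}}{V(\tilde K)}\Big)^{1/N}.$$
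Since $V(\tilde K)$ is monotone, it must tend to $V_{\max}$.

*Limit points satisfy (2).* Let $L$ be a limit point and $Z=\{h_L=0\}$. By Lemma 5, it suffices to show that $S_L(Z)=0$.

For continuous $\psi\ge0$ and $\varepsilon>0$, let
$$L_\varepsilon=\{x:x\cdot u\le h_L(u)+\varepsilon\psi(u)\text{ for all }u\in\mathbb S^n\}.$$
This body contains $0$, so maximality gives $V(L_\varepsilon)\le V(L)(1+\varepsilon\int\psi\,d\mu)^N$. By Alexandrov's variational lemma [Sch, §7.5], the derivative of $V(L_\varepsilon)$ at $0$ is $\int\psi\,dS_L$. Hence $S_L\le NV(L)\mu$.

The set $Z$ is the intersection of the sphere with a convex cone, so $\partial Z$ is null for $\mu$ and for $S_L$. The only boundary point of $L$ with a normal in the interior of $Z$ is the origin, so $S_L(\operatorname{int}Z)=0$. This proves (2).

Conversely, suppose that a body $M\in\mathcal C$ satisfies (2). Then $V_1(M,K)\le V(M)$ for every $K\in\mathcal C$. By Minkowski's inequality, $M$ is a maximizer and every maximizer is a translate of $M$.

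*Suppose $b\ne0$.* Two bodies in $\mathcal C$ satisfying (2) are translates, so they have the same surface area measure. Hence their zero sets $Z$ agree up to a null set. From $\int u\,dS_L=0$ we get $\int_Zu\,d\mu=b$, so $\mu(Z)>0$. The difference of the two support functions is linear and vanishes on a set of positive measure. The bodies are therefore equal, and the flow converges.

*Suppose $b=0$.* The classical Minkowski problem has a smooth solution with positive curvature [CY]. Choose such a solution $M\in\mathcal C$ with $S_M=NV(M)\mu$. The maximizers are exactly the bodies $M-x$ with $x\in M$.

By (4), the vector $\int u\log g\,d\mu$ is constant in $s$. Thus, with $J(x)=D_{M-x}(0)$,
$$D_{M-x}(s)-D_{M-y}(s)=J(x)-J(y)\qquad(x,y\in M).\tag{10}$$
The function $J$ is strictly convex, because $r\log r$ is.

Let $\tilde K(s_k)\to L=M-y$ with $s_k\to\infty$. We claim that $D_L(s_k)\to0$. This is clear if $y$ is an interior point of $M$. Otherwise $h_L$ vanishes at exactly one point $u_0$.

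Fix a cap $\omega$ about $u_0$ on which $h_L\le\frac12$ and $u\cdot u_0\ge\frac12$. For large $k$, $\log g(s_k)$ is negative on $\omega$ and uniformly bounded off $\omega$. Conservation of $\int(u\cdot u_0)\log g\,d\mu$ then gives
$$\int_\omega|\log g(s_k)|\,d\mu\le C .$$
So a smaller cap $\omega'$ about $u_0$ contributes at most $C\sup_{\omega'}h_L$ to $\int h_L|\log g(s_k)|\,d\mu$. Off $\omega'$, $\log g(s_k)\to\log h_L$ uniformly. Shrinking $\omega'$ proves the claim.

Since $D_{M-x}\ge0$, (10) now gives $J(x)\ge J(y)$ for all $x\in M$. Thus $y$ is the unique minimizer of $J$, and the limit point is unique. Finally, $J$ differs by a constant from the functional in (b). This proves (b). ∎

## 6. Proof of Theorem 2 for $p<1$, and of Theorem 3(a)

*Centering is necessary.* If the flow converges smoothly, then the conserved vector in (6) equals $\lambda^{p-1}\int u\,g^{p-1}d\mu$, which tends to $0$.

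*Compactness.* Let $-N<p<1$ and let $K_0$ be centered. For $x\in\operatorname{int}\tilde K$, apply the power mean inequality to $(g-x\cdot u)/g$ and the probability measure $g^pd\mu$. It gives
$$\|g-x\cdot u\|_p\le\int(g-x\cdot u)\,g^{p-1}d\mu=1.\tag{11}$$

We deduce a diameter bound as in [CW, BG]. By John's theorem, $x+Q\subset\tilde K\subset x+NQ$ for some $x$ and some origin-symmetric ellipsoid $Q$. Since $\eta\ge\eta(0)$, we have $V(Q)\ge c$. Hence $\int h_Q^{-N}d\sigma=NV(Q^\circ)\le C$, where $Q^\circ$ is the polar body.

Choose $q\in(0,N)$ with $-q\le p$. By (11), $\|h_Q\|_{-q}\le1$. Let $a$ be the longest semiaxis of $Q$ and $e$ its direction, so that $h_Q\ge a|u\cdot e|$. Use this bound where $|u\cdot e|\ge a^{-1/2}$, and Hölder's inequality elsewhere:
$$1\le\int h_Q^{-q}d\mu\le a^{-q/2}+Ca^{-(1-q/N)/2}.$$
So $a$ is bounded, and $\tilde K\subset B_R$ for a fixed $R$. By the lower volume bound, $\tilde K$ contains a ball of a fixed radius $r>0$.

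*Positivity.* Take $x$ in (11) to be the center of that ball. This gives $\int g^{p-1}d\mu\le1/r$. By Fatou's lemma, every limit point satisfies
$$\int h_L^{p-1}d\mu\le1/r.\tag{12}$$
Thus $h_L>0$ almost everywhere. By Lemma 5, $h_L^{1-p}dS_L=NV(L)\,d\mu$ on $\{h_L>0\}$. Both measures vanish on the complement. Since $\max g\le R$, Theorem 1 gives the alternative in (d).

If $h_L(u_0)=0$, then $h_L(u)\le R|u-u_0|$. For $p-1\le-n$ this contradicts (12). So for $p\le1-n$ the limit points have positive support functions, and Theorem 1 gives smooth convergence.

*Centered translates for $p\le1-n$.* The function $x\mapsto\int(h_{K_0}-x\cdot u)^pd\mu$ is strictly convex on $\operatorname{int}K_0$. At a boundary point $x$ with normal $u_0$, we have $h_{K_0}-x\cdot u\le C|u-u_0|^2$. Since $2p\le-n$, Fatou's lemma shows that the function tends to infinity at $\partial K_0$. Its unique critical point gives the unique centered translate.

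The next lemma completes the proof of Theorem 2.

**Lemma 7.** For every $p<1$ and every $\varphi$, there is a centered initial body that lies in $B_7$ and contains a ball of radius $2$.

*Proof.* For $|x|\le1$ and $0<\delta\le1$, put
$$h_x(z)=P(|z|-2x\cdot z,\ \delta|z|),\qquad P(a,b)=a+\sqrt{a^2+b^2}.$$
The function $P$ is convex and 1-homogeneous. For $b>0$ it is positive and has positive partial derivatives. Hence $D^2h_x\ge(P_a+\delta P_b)D^2|z|$, and $h_x$ is the support function of an initial body. On the sphere, $2-4x\cdot u\le h_x\le7$, which gives the two inclusions.

Let $|x|=1$. Then $h_x\ge2$ where $x\cdot u\le0$, and $h_x\le\delta$ where $x\cdot u\ge\frac12$. For small $\delta$, uniformly in $x$,
$$x\cdot\int u\,h_x^{p-1}d\mu\ge\tfrac12\delta^{p-1}\mu\{x\cdot u\ge\tfrac12\}-1>0 .$$
By Brouwer's theorem, the vector field $x\mapsto\int u\,h_x^{p-1}d\mu$ has a zero in the unit ball. ∎

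*Proof of Theorem 3(a).* By uniqueness, the flow is $G$-invariant. If $p<1$, the vector in (6) is fixed by $G$, so $K_0$ is centered. Thus for every $p>-N$ there is a limit point $L$, and it is a $G$-invariant convex body. Its centroid is fixed by $G$, so it is the origin. Hence $h_L>0$, and Theorem 1 applies. ∎

## 7. Proof of Theorem 3(b)

The idea of selecting the initial body topologically, and the coercivity estimate below, are due to [GLW]. We replace their homology computation by Brouwer's theorem applied to first and second moments. This works equivariantly and for every initial shape.

Write $\rho(K)=\max h_K/\min h_K$ and $q=-p>N$.

*Coercivity: an upper bound for $E$ gives an upper bound for $\rho$.* Normalize $\|h\|_p=1$, so that $V(K)$ is bounded above. Let $y_0$ be a point of $K^\circ$ of maximal norm, so $|y_0|=1/\min h$. On the subset $\frac23y_0+\frac13K^\circ$ of $K^\circ$ we have $|y|\ge|y_0|/3$. John's theorem gives $V(K^\circ)\ge c/V(K)$. Therefore
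$$1\ge c\int h^{-q}d\sigma=cq\int_{K^\circ}|y|^{q-N}dy\ge\frac{c'(\min h)^{N-q}}{V(K)} .$$
So $\min h$ is bounded below. Then $V(K)\ge c(\min h)^n\max h$ bounds $\max h$.

*A family of affine images.* Let $\mathbf c(K)$ and $\Sigma(K)$ be the centroid and covariance matrix of the uniform probability measure on $K$. If $K$ is $G$-invariant, then $G$ fixes $\mathbf c(K)$ and commutes with $\Sigma(K)$. After an affine map commuting with $G$, we may assume that $\mathbf c(K_0)=0$ and $\Sigma(K_0)=I$.

Let $W$ be the vector space of pairs $(Y,x)$, where $Y$ is a symmetric trace-free matrix commuting with $G$, and $x$ is a vector fixed by $G$. Put
$$\Omega=\{(Y,x)\in W:x\in\operatorname{int}K_0\},\qquad K^z=e^Y(K_0-x)\quad\text{for }z=(Y,x)\in\Omega .$$
For a $G$-invariant body $K$, let $Y(K)$ be the trace-free part of $\frac12\log\Sigma(K)$, and put
$$m(K)=\big(Y(K),\,-e^{-Y(K)}\mathbf c(K)\big)\in W .$$
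The map $m$ is continuous and $m(K^z)=z$. We need two further facts.

- If $m(K)=0$, then $K$ is a dilate of an isotropic body, so $\rho(K)\le N$ by [KLS, Theorem 4.1]. Hence $E(K)<E_1$ for a constant $E_1$ depending only on $n$.
- The set $\{z:E(K^z)\le E_1\}$ is compact in $\Omega$. Indeed, $\rho(K^z)$ is bounded on it. This bounds the ratios of the widths of $K^z$, and hence $Y$. It then keeps $x$ away from $\partial K_0$.

*The topological argument.* Suppose that the flow does not converge smoothly from any $K^z$. By Theorem 1 and coercivity, $E(K^z_t)\to\infty$ for every $z$. Moreover, $dE/dt>0$ at all times. Otherwise, by (4) and (5), the flow would reach a regular solution and move by dilations afterwards.

Let $t(z)\ge0$ be the first time at which $E(K^z_t)\ge E_1$. Strict monotonicity and continuous dependence on initial data show that $t(z)$ is continuous. The map
$$z\mapsto m\big(K^z_{t(z)}\big)$$
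is therefore continuous on $\Omega$, and it is the identity outside a compact subset. Extend it by the identity to $W$. By Brouwer's theorem it has a zero. At that zero we have both $E\ge E_1$ and $E<E_1$, a contradiction. ∎

## 8. Proof of Theorem 4

Fix $e\in\mathbb S^n$ and a smooth probability density $f_0\ge0$ supported in $\{u\cdot e\ge\frac12\}$, with $f_0(e)>0$. For $0<\varepsilon\le\frac12$, put
$$f=(1-\varepsilon)f_0+\varepsilon/\sigma(\mathbb S^n).$$
All constants below are independent of $\varepsilon$.

Let $K$ be any regular solution. Since $p\ne N$, we may dilate it so that $S(h)=fh^{p-1}$. Let $A=\int h^{p-1}d\mu$ be its surface area. The identity $\int(u\cdot e)S(h)\,d\sigma=0$ bounds the contribution of $f_0$ to $A$ by twice that of the constant term. Hence
$$A\le C\varepsilon\int h^{p-1}d\sigma.\tag{13}$$

### The case $1\le p<N$

Let $R=\max h$. By (13) and (9),
$$A\le C\varepsilon R^{p-1},\qquad NV(K)=\int h^pd\mu\ge c\varepsilon R^p .$$
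The isoperimetric inequality $V^n\le CA^N$ gives $R^{N-p}\le C\varepsilon$.

We now bound $R$ below. On a fixed small ball $|y|\le\delta$ in the chart at $e$, we have $0<v\le2R$ and $\det D^2v\ge cv^{p-1}$. Put $k=2n/(N-p)\ge2$ and $w=2R(|y|/\delta)^k$. Since $n(k-2)=k(p-1)$,
$$\det D^2w=CR^{N-p}w^{p-1}.$$
The function $v-w$ is positive at $0$ and nonpositive on $|y|=\delta$. At its positive interior maximum,
$$cv^{p-1}\le\det D^2v\le\det D^2w\le CR^{N-p}v^{p-1}.$$
So $R\ge c$. For small $\varepsilon$ the two bounds on $R$ are incompatible, and no regular solution exists. Since $g$ is bounded, Theorem 1 gives $\min g\to0$ for every $K_0$.

### The case $1-n<p<1$

Cover the sphere by the cubes $[-1,1]^n$ in the charts at $\pm e_1,\dots,\pm e_N$. On each cube, $\det D^2v\ge c\varepsilon v^{p-1}$.

Let $\tau>0$, and suppose that the convex subset $\{v\le\tau\}$ of a cube has positive volume. By John's theorem it contains an ellipsoid $Q$ of comparable volume. Let $w\ge0$ be the quadratic that vanishes at the center of $Q$ and equals $\tau$ on $\partial Q$. Then $v-w$ has an interior maximum in $Q$, where
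$$c\varepsilon\tau^{p-1}\le\det D^2v\le\det D^2w=C\tau^n|Q|^{-2}.$$
Since $v$ and $h$ are comparable on each cube, this gives
$$\sigma\{h<\tau\}\le C\min\big\{1,(\tau/\tau_\varepsilon)^{(N-p)/2}\big\},\qquad\tau_\varepsilon=\varepsilon^{1/(N-p)}.$$

The condition $p>1-n$ is equivalent to $(N-p)/2>1-p$. Therefore
$$\int h^{p-1}d\sigma=(1-p)\int_0^\infty\tau^{p-2}\sigma\{h<\tau\}\,d\tau\le C\tau_\varepsilon^{p-1}.$$
By (13), $A\le C\varepsilon^{n/(N-p)}$. We also have
$$V(K)\le CA^{N/n},\qquad\|h\|_p\ge\|h\|_{p-1}=A^{-1/(1-p)}.$$
So $E(K)\to-\infty$ as $\varepsilon\to0$, uniformly over all regular solutions $K$.

The centered body of Lemma 7 has $E\ge-C$, independently of $\varepsilon$. Since $E$ is nondecreasing, the flow from this body cannot converge smoothly when $\varepsilon$ is small. By Theorem 2(d), $\min g\to0$. ∎
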